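\documentclass[preprint,11pt,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{void}[theorem]{}
\def\IBr{\mathrm{IBr}}\def\Aut{\mathrm{Aut}}\def\bl{\mathrm{bl}}
\def\Br{\mathrm{Br}}\def\End{\mathrm{End}}\def\PSL{\mathrm{PSL}}
\def\cH{\mathcal H}\def\cW{\mathcal W}\def\cP{\mathcal P}
\def\cR{\mathcal R}\def\cB{\mathcal B}

\begin{document}
\begin{frontmatter}
\title{The Inductive Blockwise Navarro Alperin Weight Condition for Alternating Groups and for Cyclic Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We establish the inductive blockwise Navarro Alperin weight condition for all alternating groups at all primes, and for all blocks of finite groups with cyclic defect groups.
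\end{abstract}
\end{frontmatter}

\section{Introduction}

Fix a prime $p$ and a finite field $k$ of characteristic $p$ over which all group algebras below split. Put $\cH=\mathrm{Gal}(k/\mathbb F_p)=\langle\sigma\rangle$, where $\sigma(c)=c^p$.

A weight of a finite group $G$ is a pair $(Q,\varphi)$, where $Q$ is a $p$-subgroup and $\varphi\in\IBr(N_G(Q))$ is inflated from a character of defect zero of $N_G(Q)/Q$. Its block is $\bl(\varphi)^G$. We write $\cW(G)$ for the set of conjugacy classes of weights. The group $\cH\times\Aut(G)$ acts on $\IBr(G)$ and on $\cW(G)$. The following conjecture goes back to Navarro \cite{Nav}; we use the form given in \cite{DHZ,FFZ2}.

\begin{conjecture}\label{conj:NAW}
There is a block-preserving $(\cH\times\Aut(G))$-equivariant bijection $\IBr(G)\to\cW(G)$.
\end{conjecture}

\begin{remark}
In \cite{DHZ} the acting Galois group is $\mathrm{Gal}(\bar{\mathbb Q}_p/\mathbb Q_p)$. It acts on Brauer characters, and hence on weights, through its quotient $\cH$. So the two formulations agree.
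\end{remark}

Feng, Fu and Zhou proposed a stronger statement, which also controls Clifford theory. The relation $\geq_b$ in it is recalled in Section~\ref{sec:triples}.

\begin{conjecture}[{\cite[Conjecture~1.3]{FFZ2}}]\label{conj:ind}
Whenever $G\unlhd A$, there is an $(\cH\times A)$-equivariant bijection $\Omega\colon\IBr(G)\to\cW(G)$ such that
\begin{equation}\label{eq:rel}
(A_{\theta^\cH},G,\theta)_\cH\geq_b(N_A(Q)_{\varphi^\cH},N_G(Q),\varphi)_\cH
\end{equation}
for all $\theta\in\IBr(G)$ and $(Q,\varphi)\in\Omega(\theta)$.
\end{conjecture}

A non-abelian simple group satisfies the \emph{inductive blockwise Navarro Alperin weight condition} at $p$ if Conjecture~\ref{conj:ind} holds for its universal $p'$-covering group. By \cite[Theorem~1.4]{FFZ2}, Conjecture~\ref{conj:ind} holds for $G$ if all non-abelian simple groups involved in $G$ satisfy this condition.

The equality of the numbers of Brauer characters and weights in every block is the theorem of the recent preprint \cite{OAI}, which makes no equivariance assertion. Conjecture~\ref{conj:NAW} is known for $p$-solvable groups \cite{Tur,FFZ2}, for symmetric and alternating groups \cite{DH}, and for their double covers \cite{DHZ}. The reduction theorem, however, needs the inductive condition. That condition is known for groups of Lie type in defining characteristic \cite[Theorem~1.6]{FFZ2}. Its block-free version has been verified for some groups of small rank, among them the Suzuki and Ree groups \cite{FFZ1,Zho}. Our results are as follows.

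\begin{theorem}\label{thm:alt}
For every $n\geq5$ and every prime $p$, the alternating group $A_n$ satisfies the inductive blockwise Navarro Alperin weight condition.
\end{theorem}

\begin{theorem}\label{thm:cyc}
For every finite group $G$, Conjecture~\ref{conj:ind} holds for the blocks of $G$ with cyclic defect groups. The bijection is canonical.
\end{theorem}

\begin{corollary}\label{cor}
The simple groups $\PSL_2(q)$ and $\mathrm{Sz}(q)$ satisfy the inductive blockwise Navarro Alperin weight condition at every prime. Conjecture~\ref{conj:ind} holds at every prime for every finite group with dihedral or generalized quaternion Sylow $2$-subgroups.
\end{corollary}

Without Galois automorphisms, Theorem~\ref{thm:alt} is due to Malle \cite{Mal}, and the model for Theorem~\ref{thm:cyc} is the work of Koshitani and Sp\"ath \cite{KS}. The block-free verifications in \cite{FFZ1,Zho} overlap with Theorem~\ref{thm:cyc} and Corollary~\ref{cor}. The proof of Theorem~\ref{thm:alt} takes the main theorems of \cite{DH,DHZ} as input. The new step is Theorem~\ref{thm:two}, which recovers \eqref{eq:rel} for a normal subgroup of index two by counting Galois orbits.

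These results fall short of Conjectures~\ref{conj:NAW} and~\ref{conj:ind} for arbitrary finite groups, which we have not been able to prove. Apart from the cases above, we say nothing about blocks with non-cyclic defect groups of sporadic groups, or of groups of Lie type in non-defining characteristic.

The paper is arranged as follows. Section~\ref{sec:triples} recalls \eqref{eq:rel} and gives a criterion for it in terms of extensions. Section~\ref{sec:semi} gives a criterion in terms of modules, and Section~\ref{sec:cyc} uses it to prove Theorem~\ref{thm:cyc}. Section~\ref{sec:two} treats subgroups of index two. Section~\ref{sec:dih} handles the remaining cases at the prime $2$, and Section~\ref{sec:proof} assembles the proofs.

\section{The Order Relation on $\cH$-Triples}\label{sec:triples}

For a subset $K$ of a group, $K^+$ denotes the sum of its elements in the group algebra. For a $p$-subgroup $R$ of $A$, the map $\Br_R$ truncates elements of $kA$ to $kC_A(R)$.

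\begin{void}\label{def}
\textbf{The relation $\geq_b$.} Let $G\unlhd A$. Suppose that $\theta\in\IBr(G)$ and the class of the weight $(Q,\varphi)$ have the same stabilizer in $\cH\times A$. Put $M=N_G(Q)$ and $Y=N_A(Q)$. Then
$$(\cH\times Y)_\theta=(\cH\times Y)_\varphi,\qquad A_\theta=GY_\varphi,\qquad A_\theta/G\cong Y_\varphi/M.$$
By \cite[Section~2]{FFZ2}, the relation \eqref{eq:rel} means that there are projective representations $\cP$ of $A_\theta$ and $\cP'$ of $Y_\varphi$ over $k$, associated with $\theta$ and $\varphi$, with the following properties.
\begin{enumerate}
\item[(T1)] Their factor sets agree on $Y_\varphi$.
\item[(T2)] For $c\in C_A(G)$, the matrices $\cP(c)$ and $\cP'(c)$ are given by the same scalar.
\item[(T3)] For each $G$-conjugacy class $K\subseteq A_\theta$, the matrices $\cP(K^+)$ and $\cP'((K\cap Y)^+)$ are given by the same scalar.
\item[(T4)] For each $a=(\tau,y)\in(\cH\times Y)_\varphi$ there is a single function $\mu_a\colon A_\theta/G\to k^\times$ with $\cP^a\sim\mu_a\cP$ and $\cP'^a\sim\mu_a\cP'$. Here $\cP^a(x)=\tau(\cP(yxy^{-1}))$, and $\sim$ denotes similarity.
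\end{enumerate}
\end{void}

Let $\cB$ be an $(\cH\times\Aut(G))$-stable set of blocks. We say that Conjecture~\ref{conj:ind} holds for $\cB$ if it holds for the Brauer characters and weights belonging to $\cB$. It suffices to prove the conjecture for each part of a partition of the blocks into such sets.

\begin{lemma}\label{lem:butterfly}
Suppose that $G\unlhd X$ and that $X$ induces all automorphisms of $G$. If Conjecture~\ref{conj:ind} holds for $\cB$ with $A=X$, then it holds for $\cB$ with every $A$.
\end{lemma}

\begin{proof}
The bijection for $X$ is $(\cH\times\Aut(G))$-equivariant. Given $A$, let $X_1\leq X$ be the preimage of the image of $A$ in $\Aut(G)$. Conditions (T1)--(T4) restrict from $X$ to $X_1$. The Butterfly Theorem of \cite[Section~2]{FFZ2} says that, in the situation of \ref{def}, the relation \eqref{eq:rel} depends only on the group of automorphisms of $G$ induced by $N_A(Q)_{\varphi^\cH}$. So the relation passes from $X_1$ to $A$.
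\end{proof}

\begin{lemma}\label{lem:cover}
Let $G\unlhd J$, and let $Q\leq G$ be a $p$-subgroup. If a block $c$ of $N_J(Q)$ covers a block $b$ of $N_G(Q)$, then $c^J$ covers $b^G$.
\end{lemma}

\begin{proof}
Both induced blocks are defined, and their central characters are $\lambda_c\circ\Br_Q$ and $\lambda_b\circ\Br_Q$. A block of $J$ covers a block of $G$ exactly when their central characters agree on $Z(kJ)\cap kG$; see \cite[Theorem~9.5]{NavB}. Since $\Br_Q$ maps $Z(kJ)\cap kG$ into $Z(kN_J(Q))\cap kN_G(Q)$, the result follows.
\end{proof}

\begin{lemma}\label{lem:ext}
In the situation of \ref{def}, assume that $C_A(G)=Z(G)$. Suppose that $\theta$ and $\varphi$ have extensions $\tilde\theta\in\IBr(A_\theta)$ and $\tilde\varphi\in\IBr(Y_\varphi)$ such that:
\begin{enumerate}
\item for each $a\in(\cH\times Y)_\varphi$ there is a linear Brauer character $\mu_a$ of $A_\theta/G$ with $\tilde\theta^a=\mu_a\tilde\theta$ and $\tilde\varphi^a=\mu_a\tilde\varphi$;
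\item $\bl(\tilde\varphi_{N_J(Q)})^J=\bl(\tilde\theta_J)$ whenever $G\leq J\leq A_\theta$.
\end{enumerate}
Then \eqref{eq:rel} holds.
\end{lemma}

\begin{proof}
Let $\cP$ and $\cP'$ be representations affording $\tilde\theta$ and $\tilde\varphi$. Then (T1) is clear, and (T4) is hypothesis 1. The $G$-class $K$ of $x\in A_\theta$ is a conjugacy class of $J=\langle G,x\rangle$. So (T3) follows from hypothesis 2 and the definition of block induction. Finally (T2) is the case $K=\{c\}$ of (T3).
\end{proof}

\begin{proposition}\label{prop:pgroup}
Suppose that $A/G$ is a $p$-group and $C_A(G)=Z(G)$. Then every block-preserving $(\cH\times A)$-equivariant bijection $\IBr(G)\to\cW(G)$ satisfies \eqref{eq:rel}.
\end{proposition}

\begin{proof}
By \cite[Theorem~8.11]{NavB}, $\theta$ and $\varphi$ have unique extensions to $A_\theta$ and $Y_\varphi$. So hypothesis 1 of Lemma~\ref{lem:ext} holds with $\mu_a=1$. For $G\leq J\leq A_\theta$, only one block of $J$ covers $\bl(\theta)$, by \cite[Corollary~9.6]{NavB}. Hence hypothesis 2 follows from Lemma~\ref{lem:cover}.
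\end{proof}

\section{Semilinear Endomorphisms of Indecomposable Modules}\label{sec:semi}

The graded rings of this section are a semilinear version of Dade's Clifford extensions \cite{Dad}.

\begin{void}
\textbf{The ring $\cR(U)$.} Let $L\leq A$, and let $U$ be a $kL$-module such that $\End_{kL}(U)$ is local with residue field $k$. For $a=(\tau,y)\in\cH\times N_A(L)$, an \emph{$a$-map} is an additive map $f\colon U\to U$ such that
$$f(cu)=\tau(c)f(u),\qquad f(gu)=(ygy^{-1})f(u)\qquad(c\in k,\ g\in L,\ u\in U).$$
The composite of an $a$-map and an $a'$-map is an $aa'$-map. We call $U$ \emph{stable} under $a$ if it has a bijective $a$-map. For simple $U$, this says that $(\tau,y^{-1})$ fixes its Brauer character, in the convention of (T4).

Let $\Lambda$ be a subgroup of $\cH\times N_A(L)$ under which $U$ is stable. For $a\in\Lambda$, composition with a bijective $a$-map identifies $\End_{kL}(U)$ with the set of $a$-maps, and its radical with the non-bijective ones. Let $U[a]$ be the space of $a$-maps modulo the non-bijective ones. It is one-dimensional. Composition makes
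$$\cR(U)=\bigoplus_{a\in\Lambda}U[a]$$
a $\Lambda$-graded ring with $U[1]=k$. All isomorphisms between such rings will be graded and equal to the identity on $k$.

Let $(1,y)\in\Lambda$. We use three kinds of elements of $U[(1,y)]$.
\begin{itemize}
\item If $y\in L$, the action $y_U$ of $y$.
\item If $y$ centralizes $L$, the class $\mathrm{id}^y_U$ of the identity map.
\item The action $z_U$ of any element $z$ of
$$Z(L,y)=\{z\in kL\mid zy^{-1}\text{ commutes with }L\}.$$
\end{itemize}
If $y$ normalizes a $p$-subgroup $R\leq L$, we put $\Br_R^y(z)=\Br_R(zy^{-1})y$. This element lies in $Z(N_L(R),y)$.
\end{void}

\begin{lemma}\label{lem:head}
If $U$ has simple head $T$, then passing to the head gives an isomorphism $\cR(U)\to\cR(T)$ which preserves the elements of all three kinds.
\end{lemma}

\begin{proof}
Every $a$-map preserves the radical of $U$. By Nakayama's lemma, it is bijective exactly when it induces a non-zero map on $T$.
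\end{proof}

\begin{lemma}\label{lem:green}
Let $R\leq L$ be a $p$-subgroup normalized by $\Lambda$, and put $L'=N_L(R)$. Let $V$ be a $kL$-module with $V|_{L'}=U\oplus U'$. Assume that:
\begin{enumerate}
\item $V$ and $U$ are $\Lambda$-stable and have local endomorphism rings with residue field $k$;
\item $U$ is not isomorphic to a direct summand of $U'$;
\item a vertex of $U$ contains $R$.
\end{enumerate}
Then there is an isomorphism $\cR(V)\to\cR(U)$ under which, for $(1,y)\in\Lambda$,
$$y_V\mapsto y_U\ \ (y\in L'),\qquad \mathrm{id}_V^y\mapsto\mathrm{id}_U^y\ \ (y\in C_A(L)),\qquad z_V\mapsto\Br^y_R(z)_U\ \ (z\in Z(L,y)).$$
\end{lemma}

\begin{proof}
Let $i\colon U\to V$ and $\pi\colon V\to U$ be the inclusion and the projection. Send an $a$-map $f$ of $V$ to the class of $\pi fi$. For an $a_1$-map $f_1$ and an $a_2$-map $f_2$ we have
$$\pi f_1f_2i-(\pi f_1i)(\pi f_2i)=\pi f_1(1-i\pi)f_2i.$$
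If the right side were bijective, then $(1-i\pi)f_2(U)$ would be a direct summand of $U'$. It would be isomorphic to the twist of $U$ by $a_2$, hence to $U$, contrary to hypothesis 2. So our map is multiplicative.

Consequently it sends bijective maps to non-zero classes, and nilpotent endomorphisms to $0\in k$. A non-bijective $a$-map is the composite of a bijective one and a nilpotent endomorphism, so it is also sent to $0$. We therefore obtain an isomorphism $\cR(V)\to\cR(U)$. The first two formulas are clear.

For the third, choose a bijective $(1,y^{-1})$-map $f$ of $V$. Let $gy^{-1}$, for $g\in L$, act on $V$ as $g_Vf$. This assignment is compatible with conjugation by $L$. The element $zy^{-1}-\Br_R(zy^{-1})$ is a linear combination of $L'$-class sums of elements $x\in Ly^{-1}$ which do not centralize $R$. Such a class sum acts on $V$ as a relative trace from $C=C_{L'}(x)$ to $L'$. Composing with $\pi$ and $i$ gives a relative trace from $C$ in $\End_{kL'}(U)$.

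Now $R$ is normal in $L'$, lies in a vertex of $U$, and is not contained in $C$. So $U$ is not relatively $C$-projective, and by Higman's criterion this relative trace is not invertible. It follows that $\pi z_Vfi$ and $\Br_R^y(z)_U\,\pi fi$ have the same class. Cancelling the unit $\pi fi$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:ring}
In the situation of \ref{def}, let $V$ and $W$ be simple modules affording $\theta$ and $\varphi$. Let $\Lambda$ consist of the elements of $\cH\times Y$ under which $W$, equivalently $V$, is stable. Suppose there is an isomorphism $\iota\colon\cR(W)\to\cR(V)$ with
$$\iota(m_W)=m_V,\qquad\iota(\mathrm{id}^c_W)=\mathrm{id}^c_V,\qquad\iota(\Br^y_Q(z)_W)=z_V$$
for all $m\in M$, $c\in C_A(G)$, $y\in Y_\varphi$ and $z\in Z(G,y)$. Then \eqref{eq:rel} holds.
\end{proposition}

\begin{proof}
Since $V$ and $W$ are simple, $V[a]$ and $W[a]$ consist of actual maps. Choose a projective representation $\cP'$ of $Y_\varphi$ on $W$ associated with $\varphi$. Then $\cP'(y)\in W[(1,y)]$. Define
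$$\cP(gy)=g_V\,\iota(\cP'(y))\qquad(g\in G,\ y\in Y_\varphi).$$
This is well defined because $\iota(m_W)=m_V$. It is a projective representation associated with $\theta$, and (T1) holds. The second hypothesis on $\iota$ gives (T2).

Let $K\subseteq A_\theta$ be a $G$-class. Write $K^+=zy^{-1}$ with $y\in Y_\varphi$ and $z\in Z(G,y)$. Then
$$\cP(K^+)=z_V\,\cP(y^{-1})=\iota\big(\Br_Q^y(z)_W\,\cP'(y^{-1})\big)=\iota\big(\cP'(\Br_Q(K^+))\big).$$
As $Q$ acts trivially on $W$, the map $\cP'$ is constant on the $Q$-conjugation orbits in $K\cap Y$. Orbits of length greater than one contribute zero. Hence $\cP'(\Br_Q(K^+))=\cP'((K\cap Y)^+)$, and (T3) follows.

Finally, let $a=(\tau,y)\in(\cH\times Y)_\varphi$, and take $0\neq f\in W[(\tau,y^{-1})]$. By Schur's lemma there is a function $\mu$ on $Y_\varphi/M$ with
$$f\,\cP'(yxy^{-1})\,f^{-1}=\mu(x)\cP'(x)\qquad(x\in Y_\varphi).$$
In matrix terms this says $\cP'^a\sim\mu\cP'$. Applying $\iota$ gives the same identity for $\iota(f)$ and $\cP$ on $Y_\varphi$. It then holds on $GY_\varphi$, because $\iota(f)$ is a $(\tau,y^{-1})$-map of $V$. So $\cP^a\sim\mu\cP$, which is (T4).
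\end{proof}

\section{Blocks with Cyclic Defect Groups}\label{sec:cyc}

\begin{void}\label{cyclicfacts}
\textbf{The structure of cyclic blocks.} Let $B$ be a block of $G$ with cyclic defect group $D\neq1$, and let $D_1\leq D$ have order $p$. Put $L=N_G(D_1)$ and $M=N_G(D)\leq L$. Let $B_1$ and $b$ be the Brauer correspondents of $B$ in $L$ and $M$. We use the following classical facts; see \cite[Chapter~V]{AlpB} and \cite[Chapter~VII]{Fei}.
\begin{enumerate}
\item The blocks $B$, $B_1$ and $b$ have the same number $e$ of simple modules.
\item Every indecomposable module of $B_1$ or $b$ is uniserial, and is determined by its head and its length. The indecomposable projective modules have length $|D|$. The square of the Heller operator permutes the simple modules of each of these two blocks transitively.
\item For a simple $B$-module $V$, the restriction $V|_L$ has exactly one non-projective indecomposable summand $V_1$ in $B_1$, and it has multiplicity one. The map $V\mapsto\mathrm{hd}(V_1)$ is a bijection from the simple $B$-modules to the simple $B_1$-modules.
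\end{enumerate}
Since $D$ is abelian, the pairs $(D,\varphi)$ with $\varphi\in\IBr(b)$ represent the classes of weights of $B$; see \cite{Alp}. A simple $b$-module $W$ has vertex $D$. We denote its Green correspondent for $L$ by $W_1$. It lies in $B_1$.
\end{void}

\begin{lemma}\label{lem:bij}
The map $W\mapsto\mathrm{hd}(W_1)$ is a bijection from the simple $b$-modules to the simple $B_1$-modules.
\end{lemma}

\begin{proof}
The Green correspondence commutes with the Heller operator. So the $e$ pairwise non-isomorphic modules $W_1$ form one orbit under its square. In $B_1$ the Heller operator changes the length $l$ to $|D|-l$, so these modules all have the same length. Therefore their heads are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyc}]
In a block of defect zero, we send $\theta$ to $(1,\theta)$, and there is nothing to prove.

Otherwise keep the notation of \ref{cyclicfacts}. Send a simple $B$-module $V$ to the class of the weight $(D,W)$ determined by
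$$\mathrm{hd}(V_1)\cong\mathrm{hd}(W_1)=:T.$$
By Lemma~\ref{lem:bij} this is a bijection. It does not depend on the choice of $D$. Green correspondents and heads commute with twisting by $\cH\times\Aut(G)$. So, as $B$ varies, we obtain an equivariant bijection.

Let $G\unlhd A$, and let $\Lambda\leq\cH\times N_A(D)$ be as in Proposition~\ref{prop:ring}. It normalizes $D$, $D_1$, $L$ and $M$. The five modules $V,V_1,T,W_1,W$ determine one another, so all are $\Lambda$-stable. Each is indecomposable with absolutely simple head, so its endomorphism ring has residue field $k$. There is a chain of isomorphisms
$$\cR(V)\longrightarrow\cR(V_1)\longrightarrow\cR(T)\longleftarrow\cR(W_1)\longrightarrow\cR(W).$$
The first comes from Lemma~\ref{lem:green} with $R=D_1$. That lemma applies because a vertex of $V_1$ is a non-trivial subgroup of an $L$-conjugate of $D$, and so contains $D_1$. The middle two come from Lemma~\ref{lem:head}. The last comes from Lemma~\ref{lem:green} with $R=D$.

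The composite sends $m_V$ to $m_W$ for $m\in M$, and $\mathrm{id}_V^c$ to $\mathrm{id}_W^c$ for $c\in C_A(G)$. For $z\in Z(G,y)$, it sends $z_V$ to
$$\big(\Br_D^y\Br_{D_1}^y(z)\big)_W=\Br_D^y(z)_W.$$
Its inverse therefore satisfies the hypotheses of Proposition~\ref{prop:ring}.
\end{proof}

\section{Normal Subgroups of Index Two}\label{sec:two}

\begin{theorem}\label{thm:two}
Let $p$ be odd. Let $G\unlhd X$ with $|X:G|=2$ and $C_X(G)=Z(G)$. Assume that there are
\begin{enumerate}
\item a block-preserving $(\cH\times X)$-equivariant bijection $\IBr(G)\to\cW(G)$, and
\item a block-preserving $\cH$-equivariant bijection $\IBr(X)\to\cW(X)$.
\end{enumerate}
Then Conjecture~\ref{conj:ind} holds for $G$ with $A=X$.
\end{theorem}

\begin{proof}
Write $X/G=\langle t\rangle$, and let $\varepsilon$ be its non-trivial Brauer character. Fix an orbit $\cB$ of $\cH\times\langle t\rangle$ on the blocks of $G$. Let $\Xi$ be either the set of Brauer characters in $\cB$ or the set of classes of weights in $\cB$. Let $\hat\Xi$ be the corresponding set for the blocks of $X$ which cover members of $\cB$.

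\emph{Step 1: Clifford theory.} If $\xi\in\Xi$ is fixed by $t$, exactly two elements of $\hat\Xi$ lie over it, and multiplication by $\varepsilon$ interchanges them. Over each $t$-orbit of length two lies exactly one element of $\hat\Xi$. This accounts for all of $\hat\Xi$.

For Brauer characters these statements are standard. For weights, every $p$-subgroup $Q$ of $X$ lies in $G$, and $|N_X(Q):N_G(Q)|\leq2$ is prime to $p$. So defect zero is preserved between $N_G(Q)/Q$ and $N_X(Q)/Q$. The class of $(Q,\varphi)$ is fixed by $t$ exactly when this index is $2$ and $\varphi$ is invariant in $N_X(Q)$. In that case the two elements over it are given by the two extensions of $\varphi$. Compatibility with blocks is Lemma~\ref{lem:cover}.

\emph{Step 2: signs.} Let $\xi$ be fixed by $t$, and let $d$ be the length of its $\cH$-orbit. Give this orbit the sign $+$ if $\sigma^d$ fixes the two elements over $\xi$, and the sign $-$ if it interchanges them. Let $a_d^\pm$ be the number of $\cH$-orbits of $t$-fixed elements with length $d$ and the given sign. We claim that these numbers are the same for both choices of $\Xi$.

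By hypothesis 1, the sums $a_d^++a_d^-$ agree. Also, the $\cH$-sets formed by the $t$-orbits of length two are isomorphic for the two choices. Hence so are the parts of $\hat\Xi$ lying over them. By hypothesis 2, the remaining parts of $\hat\Xi$ are then isomorphic as $\cH$-sets too.

Over an orbit of length $d$ and sign $+$ lie two $\cH$-orbits of length $d$. Over one of sign $-$ lies a single orbit of length $2d$. So the numbers
$$2a_d^++a_{d/2}^-$$
agree for the two choices, where $a^-_{d/2}=0$ for odd $d$. Induction on $d$ proves the claim.

\emph{Step 3: the bijection.} On elements not fixed by $t$, use the bijection of hypothesis 1. On the $t$-fixed elements, pair the $\cH$-orbits so that lengths and signs agree. Each such orbit meets every block of $\cB$. So in two paired orbits we may choose representatives belonging to the same block. Both have stabilizer $\langle\sigma^d\rangle\times\langle t\rangle$. Matching them and extending equivariantly gives a block-preserving equivariant bijection $\Omega$.

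\emph{Step 4: the relation.} Let $(Q,\varphi)\in\Omega(\theta)$. If $\theta$ is not fixed by $t$, then $X_\theta=G$, and Lemma~\ref{lem:ext} applies with $\tilde\theta=\theta$ and $\tilde\varphi=\varphi$.

Otherwise choose extensions $\tilde\theta$ to $X$ and $\tilde\varphi$ to $N_X(Q)$. By Lemma~\ref{lem:cover}, the block $\bl(\tilde\varphi)^X$ covers $\bl(\theta)$. So it contains an irreducible Brauer character over $\theta$, by \cite[Theorem~9.4]{NavB}. After replacing $\tilde\theta$ by $\varepsilon\tilde\theta$ if necessary, hypothesis 2 of Lemma~\ref{lem:ext} holds.

We have $(\cH\times N_X(Q))_\varphi=\langle\sigma^d\rangle\times N_X(Q)$, and the second factor fixes $\tilde\theta$ and $\tilde\varphi$. Since the signs agree, $\sigma^d$ either fixes both extensions or multiplies both by $\varepsilon$. This is hypothesis 1 of Lemma~\ref{lem:ext}.
\end{proof}

\section{The Prime $2$ for Groups with Dihedral Sylow Subgroups}\label{sec:dih}

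In this section $p=2$. A block with dihedral defect groups has as many classes of weights as irreducible Brauer characters; see \cite[Chapter~8]{Sam}. So it is enough to exhibit the right number of weights.

\begin{proposition}\label{prop:psl}
If $q\geq5$ is odd, then Conjecture~\ref{conj:ind} holds for $G=\PSL_2(q)$.
\end{proposition}

\begin{proof}
We take the blocks and Brauer characters of $G$ from \cite{Bur}. The non-principal blocks have cyclic defect groups, so Theorem~\ref{thm:cyc} covers them.

The principal block has three irreducible Brauer characters: $1$, and two characters $\theta_1,\theta_2$ of degree $(q-1)/2$. These two differ only on the two classes of non-trivial unipotent elements. Field automorphisms fix them, and the outer diagonal automorphism $\delta$ interchanges them. The automorphism $\sigma$ interchanges them exactly when $2$ is a non-square in $\mathbb F_q$, that is, when $q\equiv\pm3\pmod 8$.

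Let $D$ be a Sylow $2$-subgroup of $G$. The weights of the principal block are as follows.
\begin{enumerate}
\item Let $q\equiv\pm3\pmod8$. Then $N_G(D)\cong A_4$, and its three linear characters give the weights. Both $\sigma$ and $\delta$ interchange the two non-trivial ones. Field automorphisms fix them, since $N_G(D)$ may be chosen in the subgroup defined over the prime field.
\item Let $q\equiv\pm1\pmod8$. Then $N_G(D)=D$, which gives one weight. There are two classes of four-subgroups, each with normalizer $S_4$, and each gives one weight. The automorphism $\sigma$ fixes all three weights, and $\delta$ interchanges the last two. Field automorphisms centralize a four-subgroup, so they fix all three.
\end{enumerate}
In both cases there is an equivariant bijection.

Put $X=\Aut(G)$. Let $\phi$ generate the largest subgroup of odd order of the group of field automorphisms, and put $X_1=G\langle\phi\rangle$. Then $X_1\unlhd X$, and $X/X_1$ is a $2$-group. The group $G_0=C_G(\phi)=\PSL_2(q_0)$ has odd index in $G$, and $q_0\equiv q\pmod 8$. So each weight $(Q,\varphi)$ above can be chosen with $N_G(Q)\leq G_0$. It follows that
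$$X_1=G\,C_{X_1}(D),\qquad N_{X_1}(Q)=N_G(Q)\times\langle\phi\rangle.$$

By Alperin's theorem on isomorphic blocks \cite{AlpI}, each $\theta$ in the principal block of $G$ has a unique extension in the principal block of $X_1$. Since $X_\theta/X_1$ is a $2$-group, $\theta$ has a unique extension $\tilde\theta$ in the principal block of $X_\theta$. For $G\leq J\leq X_\theta$, the restriction $\tilde\theta_J$ lies in the principal block. Indeed, $\tilde\theta_{J\cap X_1}$ does, and $J/(J\cap X_1)$ is a $2$-group.

The group $N_G(Q)$ has only one block, so the same statements hold for $\varphi$. Uniqueness gives hypothesis 1 of Lemma~\ref{lem:ext} with $\mu_a=1$. Brauer's third main theorem gives hypothesis 2. Now apply Lemma~\ref{lem:butterfly}.
\end{proof}

\begin{proposition}\label{prop:triple}
Conjecture~\ref{conj:ind} holds for $G=3.A_6$ and for $G=3.A_7$.
\end{proposition}

\begin{proof}
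Character-theoretic data are taken from \cite{Atl,JLPW}. Let $Z=Z(G)$, and let $X$ be $3.A_6.2^2$ or $3.A_7.2$, respectively. Then $X$ induces all automorphisms of $G$, we have $C_X(G)=Z$, and $X/G$ is a $2$-group. By Proposition~\ref{prop:pgroup} and Lemma~\ref{lem:butterfly}, we only need a block-preserving equivariant bijection.

For the blocks with $Z$ in their kernel, such a bijection is given by Proposition~\ref{prop:psl} for $A_6\cong\PSL_2(9)$, and by \cite{DH} for $A_7$. Blocks of defect zero are trivial to handle. Over each faithful character $\omega$ of $Z$ there remains exactly one block $B_\omega$. Its defect group is a Sylow subgroup $D$, dihedral of order $8$.

We have $N_G(D)=D\times Z$, which gives one weight of $B_\omega$. Let $E$ be a four-subgroup whose normalizer in $G/Z$ is $S_4$. Then $N_G(E)/E\cong S_3\times Z$, which gives one more weight of $B_\omega$.

For $3.A_7$, the block $B_\omega$ has two irreducible Brauer characters, of degrees $6$ and $15$. Its weights come from $D$ and from $E=\langle(12)(34),(12)(56)\rangle$. On each side, an element is determined by $\omega$ together with an invariant of the action, namely its degree or the order of its $2$-subgroup. So matching $6$ with $D$ and $15$ with $E$ is equivariant.

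For $3.A_6$, the block $B_\omega$ has irreducible Brauer characters of degrees $3,3,9$. Its weights come from $D$ and from the two classes of four-subgroups. Let $x_1,x_2,x_3\in\mathrm{Out}(A_6)$ correspond to $S_6$, $\mathrm{PGL}_2(9)$ and $M_{10}$. The following table records which elements act non-trivially.
$$
\begin{array}{l|cccc}
&\sigma&x_1&x_2&x_3\\\hline
\text{interchanges }\omega\text{ and }\omega^{-1}&\text{yes}&\text{yes}&\text{yes}&\text{no}\\
\text{interchanges the two classes of elements of order }5&\text{yes}&\text{yes}&\text{no}&\text{yes}\\
\text{interchanges the two classes of four-subgroups}&\text{no}&\text{no}&\text{yes}&\text{yes}
\end{array}
$$
In the second row, $\sigma$ acts by squaring. Each row is a homomorphism from $\cH\times\mathrm{Out}(G)$ to $\{\pm1\}$, and the third row is the product of the first two.

The two characters of degree $3$ in $B_\omega$ are distinguished by their values on elements of order $5$. So an element stabilizing $\omega$ interchanges them exactly when it interchanges the two classes of four-subgroups. This gives a bijection for $B_\omega$ which is equivariant under the stabilizer of $\omega$. We transport it to $B_{\omega^{-1}}$ by $\sigma$.
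\end{proof}

\section{Proofs of Theorem~\ref{thm:alt} and Corollary~\ref{cor}}\label{sec:proof}

We use the following results. Conjecture~\ref{conj:NAW} holds at every prime for $S_n$ and $A_n$, by \cite{DH}. It holds at every prime for the double covers $\tilde S_n^\pm$ and $\tilde A_n$, by \cite[Theorem~1.4]{DHZ}.

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Let $G$ be the universal $p'$-covering group of $A_n$.

Suppose first that $n\neq6,7$, or that $(n,p)=(7,3)$.
\begin{enumerate}
\item If $p=2$, then $G=A_n$. Apply Proposition~\ref{prop:pgroup} with the overgroup $X=S_n$.
\item If $p$ is odd, then $G=\tilde A_n$. Take $X=\tilde S_n^+$. Conjecture~\ref{conj:NAW} for $G$ and for $X$ supplies the two hypotheses of Theorem~\ref{thm:two}.
\end{enumerate}
In both cases $X$ induces all automorphisms of $G$, and $C_X(G)=Z(G)$. Lemma~\ref{lem:butterfly} gives the result.

Now let $n\in\{6,7\}$. For $p=2$, use Proposition~\ref{prop:triple}. For $p\geq5$, the Sylow $p$-subgroups of $G$ are cyclic, and Theorem~\ref{thm:cyc} applies. The only case left is $(n,p)=(6,3)$. Here $A_6\cong\PSL_2(9)$ is of Lie type in characteristic $3$, so \cite[Theorem~1.6]{FFZ2} applies.
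\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $S$ be $\PSL_2(q)$ or $\mathrm{Sz}(q)$. If $p$ divides $q$, use \cite[Theorem~1.6]{FFZ2}. If $p$ is odd and does not divide $q$, the Sylow $p$-subgroups of the universal $p'$-covering group of $S$ are cyclic, and Theorem~\ref{thm:cyc} applies. If $p=2$ and $q$ is odd, that covering group is $\PSL_2(q)$ for $q\neq9$ and $3.A_6$ for $q=9$. These are covered by Propositions~\ref{prop:psl} and~\ref{prop:triple}.

Finally, let $G$ have dihedral or generalized quaternion Sylow $2$-subgroups. Sections of such $2$-groups are cyclic, dihedral or generalized quaternion, where the four-group counts as dihedral. By the theorems of Feit--Thompson, Burnside and Brauer--Suzuki, every non-abelian simple section of $G$ has dihedral Sylow $2$-subgroups. By \cite{GW}, it is $A_7$ or $\PSL_2(q)$ with $q$ odd. All these groups satisfy the inductive condition, so \cite[Theorem~1.4]{FFZ2} completes the proof.
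\end{proof}

\begin{thebibliography}{99}

\bibitem{AlpI} J. Alperin, Isomorphic blocks, \emph{J. Algebra} \textbf{43} (1976), 694--698.

\bibitem{AlpB} J. Alperin, \emph{Local Representation Theory}. Cambridge University Press, Cambridge, 1986.

\bibitem{Alp} J. Alperin, Weights for finite groups, \emph{Proc. Sympos. Pure Math.} \textbf{47} (1987), 369--379.

\bibitem{Bur} R. Burkhardt, Die Zerlegungsmatrizen der Gruppen $\PSL(2,p^f)$, \emph{J. Algebra} \textbf{40} (1976), 75--96.

\bibitem{Atl} J. Conway, R. Curtis, S. Norton, R. Parker, R. Wilson, \emph{Atlas of Finite Groups}. Oxford University Press, 1985.

\bibitem{Dad} E. Dade, Compounding Clifford's theory, \emph{Ann. Math.} \textbf{91} (1970), 236--290.

\bibitem{DH} Y. Du, X. Huang, The blockwise Galois Alperin Weight Conjecture for symmetric and alternating groups, \emph{Math. Z.} \textbf{311} (2025), Paper No. 3.

\bibitem{DHZ} Y. Du, X. Huang, J. Zhang, The blockwise Navarro Alperin weight conjecture for double covers of symmetric and alternating groups, arXiv preprint, September 2025.

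\bibitem{Fei} W. Feit, \emph{The Representation Theory of Finite Groups}. North-Holland, Amsterdam, 1982.

\bibitem{FFZ1} Z. Feng, Q. Fu, Y. Zhou, A reduction theorem for the Navarro Alperin weight conjecture, arXiv:2312.02594.

\bibitem{FFZ2} Z. Feng, Q. Fu, Y. Zhou, A reduction theorem for the blockwise Navarro Alperin weight conjecture via $\cH$-triples, arXiv:2512.15243.

\bibitem{GW} D. Gorenstein, J. Walter, The characterization of finite groups with dihedral Sylow $2$-subgroups I--III, \emph{J. Algebra} \textbf{2} (1965).

\bibitem{JLPW} C. Jansen, K. Lux, R. Parker, R. Wilson, \emph{An Atlas of Brauer Characters}. Oxford University Press, 1995.

\bibitem{KS} S. Koshitani, B. Sp\"ath, The inductive Alperin--McKay and blockwise Alperin weight conditions for blocks with cyclic defect groups and odd primes, \emph{J. Group Theory} \textbf{19} (2016), 777--813.

\bibitem{Mal} G. Malle, On the inductive Alperin--McKay and Alperin weight conjecture for groups with abelian Sylow subgroups, \emph{J. Algebra} \textbf{397} (2014), 190--208.

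\bibitem{NavB} G. Navarro, \emph{Characters and Blocks of Finite Groups}. Cambridge University Press, Cambridge, 1998.

\bibitem{Nav} G. Navarro, The McKay conjecture and Galois automorphisms, \emph{Ann. Math.} \textbf{160} (2004), 1129--1140.

\bibitem{OAI} OpenAI, The blockwise Alperin weight conjecture, preprint, September 2026, github.com/openai/math.

\bibitem{Sam} B. Sambale, \emph{Blocks of Finite Groups and Their Invariants}. Lecture Notes in Math., vol. 2127, Springer, 2014.

\bibitem{Tur} A. Turull, The strengthened Alperin weight conjecture for $p$-solvable groups, \emph{J. Algebra} \textbf{398} (2014), 469--480.

\bibitem{Zho} Q. Zhou, The inductive Navarro--Alperin weight condition for the Suzuki and Ree groups, arXiv:2611.01608.

\end{thebibliography}
\end{document}
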